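\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Optimal exponents for progressions in iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be prime and let $A\subset\Z/N\Z$ have density $\alpha$. We
show that the $m$-fold sumset of $A$ contains an arithmetic progression
of length $\gg_{m,d}N^{1/d}$ whenever
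$\alpha\geq((\log md)^C/m)^{d+1}$. This fails at density
$(4m)^{-(d+1)}$, so the number of summands is optimal up to the
logarithmic factor. It follows that the best exponent of $N$ is
asymptotic to $\log m/\log\alpha^{-1}$ once $m$ outgrows all powers of
$\log\log\alpha^{-1}$, provided that $m=\alpha^{-o(1)}$. For sums of
different sets we obtain the same exponent up to an absolute constant.

The proof rests on a contraction inequality for relative entropy in
$\F_2^n$, and on a way of transferring it to tori without any further
loss.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a prime and $mA$ is the sum of $m$ copies of $A$. The
letters $c$ and $C$ stand for positive absolute constants, not always
the same ones. Our subject is the following problem.

\begin{question}\label{q}
Let $A_1,\dots,A_m\subset\Z/N\Z$ have densities with geometric mean
$\alpha$. For which $\tau$ must $A_1+\dots+A_m$ contain an arithmetic
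progression of length $N^{\tau-o(1)}$ as $N\to\infty$?
\end{question}

For $m=2$ and $\alpha<1/2$ no positive $\tau$ will do, by a construction
of Ruzsa \cite{Ruz91}. Power-length progressions in three-fold sums were
first found by Freiman, Halberstam and Ruzsa \cite{FHR}. Their exponent
was improved by Green \cite{Gre}, and then by Sanders
\cite[Theorem 1.5]{San08}.

\begin{theorem}[Sanders]\label{old}
In the setting of Question \ref{q}, with $m\geq3$, there is a
progression of length
$c\alpha^{Cm^3\alpha^{-1/(m-2)}}N^{cm^{-2}\alpha^{1/(m-2)}}$.
\end{theorem}

Write $L=\log\alpha^{-1}$. The exponent in Theorem \ref{old} is largest
when $m$ is of order $L$, where it is $cL^{-2}$. Exponents polynomial in
$L^{-1}$ are now known for few summands. Following Kelley and Meka
\cite{KM}, Bloom and Sisask \cite{BS} obtained $cL^{-7}$ for $A+A+A$.
For four summands Sanders \cite{San12} obtained $cL^{-4}$, and the recent
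work of Fei \cite{Fei} and of Hosseini, Kelley and Lovett \cite{HKL}
gives $cL^{-3}$. In the model setting of $\F_2^n$, boundedly many
summands give a subspace of codimension $O(L^2)$ \cite{HKL,PRS}. Gowers,
Green, Manners and Tao \cite[\S2]{GGMT} remark that $L^C$ summands give
codimension $O(L)$ there.

For very many summands the answer was found by Szemer\'edi and Vu
\cite{SV1,SV2}.

\begin{theorem}[Szemer\'edi and Vu]\label{sv}
For each $d\geq1$ there are $C_d,c_d>0$ such that, if $A\subset\Z/N\Z$
has at least two elements and density at least $C_dm^{-(d+1)}$, then $mA$
contains a progression of length $\min\{N,c_dm|A|^{1/d}\}$.
\end{theorem}

Here $d$ is regarded as fixed, so that $m$ is a power of $\alpha^{-1}$.
In the explicit version of this theory due to Tao and Vu \cite{TV08} the
dependence on $d$ is triply exponential. The limit to any result of this
kind is set by a standard example (compare \cite{FHR,SV2}).

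\begin{proposition}\label{example}
For all $m,d\geq1$ there is a set $A\subset\Z/N\Z$ of density at least
$(4m)^{-d}$ such that no progression in $mA$ is longer than $N^{1/d}$.
\end{proposition}

We prove that this example is essentially the worst one, starting from a
very small number of summands.

\begin{theorem}\label{main}
Let $m\geq3$ and $d\geq1$ be integers, and let $A\subset\Z/N\Z$ have
density
\[
\alpha\geq\left(\frac{(\log md)^C}{m}\right)^{d+1}.
\]
Then $mA$ contains an arithmetic progression of length at least
\[
\exp(-Cd^3\log^5md)N^{1/d}.
\]
\end{theorem}

\begin{theorem}\label{distinct}
Let $A_1,\dots,A_m\subset\Z/N\Z$ have densities with geometric mean
$\alpha=e^{-L}$, where $L\geq3$ and $(\log L)^C\leq m\leq\alpha^{-1}$.
Then $A_1+\dots+A_m$ contains an arithmetic progression of length at least
\[
\bigl(N\exp(-CL^4\log mL)\bigr)^{c(\log m)/L}.
\]
\end{theorem}

Theorem \ref{distinct} replaces the exponent in Theorem \ref{old} by one
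of the correct order of magnitude, for all $m$ between a power of
$\log\log\alpha^{-1}$ and $\alpha^{-1}$. Theorem \ref{main} finds the
constant too when the summands are equal. To make this precise let
$\tau(\alpha,m)$ be the largest exponent in Question \ref{q} when
$A_1=\dots=A_m$ has density at least $\alpha$.

\begin{corollary}\label{asymptotic}
If $\alpha=e^{-L}$ and $3(\log mL)^C\leq m\leq\alpha^{-1}/4$ then
\[
\frac{\log m-C\log\log mL}{L}\leq\tau(\alpha,m)\leq
\left\lfloor\frac{L}{\log4m}\right\rfloor^{-1}.
\]
In particular, if $\log m/\log\log L\to\infty$ and $\log m=o(L)$ then
\[
\tau(\alpha,m)=(1+o(1))\frac{\log m}{\log\alpha^{-1}}.
\]
\end{corollary}

Three limitations should be recorded.
\begin{itemize}
\item One would like the exponent $c/L$ for a bounded number of summands,
ideally three. This is a form of the polynomial Bogolyubov conjecture and
we do not prove it; for fixed $m$ and small $\alpha$ our theorems say
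nothing. Our proof makes a convolution nearly uniform, and
\cite[Theorem 4]{HKL} shows that in $\F_2^n$ such an approach cannot work
with boundedly many summands.
\item The theorems have content only when $L$ is at most about
$(\log N)^{1/4}$. Theorem \ref{sv} has no such restriction.
\item We do not obtain the sharp constant in Theorem \ref{distinct}.
\end{itemize}

\section{Tori, subtori and additive structure}

The progressions we find lie close to a subtorus of a suitable torus. In
this section we state the two results about tori, and deduce from them
everything in the introduction. A \emph{torus} is a group isomorphic to
$\R^n/\Z^n$, equipped with its Haar probability measure $\mu$. A
\emph{subtorus} is a closed connected subgroup.

\begin{theorem}\label{torus1}
Let $A$ be a compact subset of an $n$-dimensional torus with
$\mu(A)\geq e^{-L}$, and let $J\geq2$ be an integer. If
\[
m\geq2^J(CJ\log2n)^C\log(L+2)
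\]
then $mA$ contains a coset of a subtorus of codimension at most
$L/((J-1)\log2)$.
\end{theorem}

\begin{theorem}\label{torus2}
Let $A_1,\dots,A_m$ be compact subsets of an $n$-dimensional torus whose
measures have geometric mean at least $e^{-L}$, and let $J\geq1$ be an
integer. If
\[
m\geq4^J(C\log2n)^C\log^2(L+2)
\]
then $A_1+\dots+A_m$ contains a coset of a subtorus of codimension at most
$9L/J$.
\end{theorem}

Since $n$ appears only through its logarithm, a crude model of $\Z/N\Z$ by
a torus is enough. Sanders \cite{San12} showed that if $A$ has density at
least $e^{-L}$, where $L\geq1$, then $2A-2A$ contains a Bohr set of rank
$O(L^4)$ and radius $\Omega(L^{-4})$. By a lemma of Ruzsa \cite{Ruz94}
(see \cite[Proposition 4.23]{TV06}), a Bohr set of rank $r$ and radius
$\delta<1/2$ contains a proper symmetric progression of dimension at most
$r$ and size at least $(\delta/r)^rN$. Together these give the following.

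\begin{theorem}\label{bog}
If $A\subset\Z/N\Z$ has density at least $e^{-L}$, where $L\geq1$, then
$2A-2A$ contains a proper progression
$\{\sum_{i\leq r}c_iv_i:|c_i|\leq N_i\}$ with $r\ll L^4$ and size at
least $N\exp(-CL^4\log2L)$.
\end{theorem}

\begin{lemma}\label{transfer}
Let $m\geq5$, $L\geq1$ and $A_1,\dots,A_m\subset\Z/N\Z$. Assume that the
densities of $A_1,\dots,A_4$ have product at least $e^{-4L}$, and that
\[
N':=N\exp(-CL^4\log mL)>1.
\]
Then there is a torus $\T$ of dimension $O(L^4)$, and for each
$A\subset\Z/N\Z$ a compact set $\tilde A\subset\T$ of measure $|A|/N$,
with the following property. If $d\geq1$ and
$\tilde A_5+\dots+\tilde A_m$ contains a coset of a subtorus of
codimension at most $d$, then $A_1+\dots+A_m$ contains a progression of
length at least $(N')^{1/d}$.
\end{lemma}

\begin{proof}
By averaging, some translates of $A_1,A_2,-A_3,-A_4$ have an intersection
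of density at least $e^{-4L}$. Theorem \ref{bog} then puts a translate of
a proper progression inside $A_1+\dots+A_4$. Delete the directions with
$N_i<4m$, at the cost of a factor at most $(8m)^r$ in its size. Since
$N'>1$, some directions survive. Call what is left
$P=\{\sum_{i\leq n}c_iv_i:|c_i|\leq N_i\}$.

The map $\Z^n\to\Z/N\Z$ sending $(c_i)$ to $\sum c_iv_i$ is onto, as $N$
is prime. Let $\Lambda$ be its kernel and put $\T=\R^n/\Lambda$. We
identify $\Z/N\Z$ with the subgroup $\Z^n/\Lambda$, and use the same
notation for a subset of $\R^n$ and its image in $\T$. The $N$ cubes
$z+[0,1]^n$ tile $\T$, so $\tilde A:=A+[0,1]^n$ has measure $|A|/N$. Let
$Q=\prod_i[-N_i,N_i]$. Because $P$ is proper, the image of $Q$ has measure
at least
\[
\sigma:=2^{-n}|P|/N\geq24^nN'/N,
\]
the last inequality holding for a suitable constant in the definition of
$N'$.

Let $x_0+H$ be the given coset, let $d'\leq\min\{d,n\}$ be its
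codimension, and let $\pi:\T\to\T/H$ be the quotient map. Take $\ell\geq1$
to be the largest integer with $\ell^d<N'$, and put $t=1/8\ell$. A
symmetric convex body in $\R^{d'}$ is covered by $(3/t)^{d'}$ translates
of its dilate by $t$. Hence
\[
\mu(\pi(tQ))\geq(24\ell)^{-d'}\mu(\pi(Q))\geq24^{-n}\ell^{-d}\sigma>1/N.
\]
Two of the $N$ sets $\pi(z+tQ)$, $z\in\Z/N\Z$, must therefore meet. This
gives a non-zero $h\in\Z/N\Z$ lying in $H+(4\ell)^{-1}Q$.

Choose $z_0\in\Z/N\Z$ in $x_0+[0,1]^n$. For $0\leq j\leq\ell$ we have
\[
z_0+jh\in A_5+\dots+A_m+[0,m+1]^n+\tfrac14Q\subset A_5+\dots+A_m+Q.
\]
A point of $Q$ whose image lies in $\Z/N\Z$ has integer coordinates, so
here $Q$ may be replaced by $P$. Thus a translate of $A_1+\dots+A_m$
contains a progression with $\ell+1\geq(N')^{1/d}$ terms. They are
distinct because $\ell<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=(\log md)^C$. The hypothesis forces $m\geq K$, so $m\geq8$ if $C$
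is large. Put $L=(d+1)\log(m/K)$, so that $\alpha\geq e^{-L}$, and define
$J\geq2$ by $2^{J-2}\leq m/K<2^{J-1}$. Apply Lemma \ref{transfer} with
$L+1$ in place of $L$; if $N'\leq1$ there is nothing to prove. The torus
has dimension $n\ll(d\log m)^4$, and $J\ll\log m$.

The number of summands required by Theorem \ref{torus1} is therefore at
most $(4m/K)(C'\log md)^{C'}$, with $C'$ absolute. As
$\log md\geq\log3>1$, this is at most $m/2\leq m-4$ when $C$ is large
enough. So $(m-4)\tilde A$ contains a coset of a subtorus of codimension
at most $L/((J-1)\log2)<d+1$, and hence at most $d$. It remains to note
that $\log(N/N')\ll d^4\log^5md$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
Order the sets so that the first four are the densest, and apply Lemma
\ref{transfer}, again assuming $N'>1$. The measures of
$\tilde A_5,\dots,\tilde A_m$ have geometric mean at least $e^{-2L}$. Take
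$J=\lfloor\frac14\log_2m\rfloor$. Since $n\ll L^4$ and
$m\geq(\log L)^C$, Theorem \ref{torus2} applies to these $m-4$ sets when
$C$ is large. We may then take $d=\lceil18L/J\rceil\ll L/\log m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $b=\lfloor N^{1/d}\rfloor$ and
$A=\{\sum_{i<d}x_ib^i:0\leq x_i<b/2m\}$. Then
$|A|\geq(b/2m)^d\geq(4m)^{-d}N$. The elements of $mA$ have all their
digits less than $b/2$, so adding two of them involves neither carries nor
reduction modulo $N$. The digit vectors along a progression in $mA$ thus
form a progression in $\Z^d$, which has at most $b$ terms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymptotic}]
Use Proposition \ref{example} with $d=\lfloor L/\log4m\rfloor$ for the
upper bound. For the lower bound let $K=(\log mL)^C$, and use Theorem
\ref{main} with $d=\lfloor L/\log(m/K)\rfloor$, which lies between $1$ and
$L$.
\end{proof}

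Five sections remain. In \S\ref{entropy} we fix notation for entropy. In
\S\ref{binary} we prove the contraction inequality in $\F_2^n$, and in
\S\ref{lift} we transfer it to tori. The final two sections apply it to
Theorems \ref{torus1} and \ref{torus2}.

\section{Entropy on compact Abelian groups}\label{entropy}

We write $\HH$ and $\II$ for Shannon entropy and mutual information. Let
$G$ be a torus or a finite Abelian group. If a $G$-valued random variable
$Z$ has density $f$ with respect to $\mu$, its \emph{deficiency} is
\[
\DD(Z):=\int f\log f\,d\mu.
\]
When $G$ is finite this is $\log|G|-\HH(Z)$. We write $\DD(Z|Y)$ for the
average over $y$ of the deficiency of $Z$ given $Y=y$. For a subgroup $F$,
the symbol $Z+F$ denotes the image of $Z$ in $G/F$. The following are
standard properties of relative entropy, and they also hold conditionally.

\begin{enumerate}
\item We have $0\leq\DD(Z|Y)\leq\DD(Z|Y,Y')$, and adding a function of $Y$
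to $Z$ does not change $\DD(Z|Y)$. Consequently adding an independent
variable cannot increase the deficiency. Nor can applying a surjective
homomorphism.
\item We have
$\DD(Z_1,Z_2)=\DD(Z_1)+\DD(Z_2|Z_1)\geq\DD(Z_1)+\DD(Z_2)$, with equality
for independent variables.
\item Let $F\leq G$ be finite, fix a Borel section $s:G/F\to G$, and call
$Z':=Z-s(Z+F)\in F$ the \emph{$F$-part} of $Z$. Then
\begin{equation}\label{chain}
\DD(Z)=\DD(Z+F)+\DD(Z'|Z+F).
\end{equation}
\item If $Z$ takes its values in $B$ then $\mu(B)\geq e^{-\DD(Z)}$.
\end{enumerate}

We need two special cases. If $Z_1$ and $Z_2$ are independent then
\begin{equation}\label{fibre}
\DD(Z_1|Z_1+Z_2)=\DD(Z_1)+\DD(Z_2)-\DD(Z_1+Z_2).
\end{equation}
On a torus of dimension $w$, doubling is a surjection whose kernel has
order $2^w$. So if $\DD(T|Y)$ is finite then
\begin{equation}\label{layer}
\HH(T|2T,Y)=w\log2-\bigl(\DD(T|Y)-\DD(2T|Y)\bigr).
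\end{equation}

Let $\T$ be a torus and $W$ any subgroup of its dual $\wh\T$. Write
$\pi_W$ for the quotient map from $\T$ to $\T_W:=\T/W^\perp$. The group
$\T_W$ has dual $W$, so it is a torus of dimension $\rk W$. The subgroups
of $\wh\T$ form a compact metrizable space, being a closed subset of
$\{0,1\}^{\wh\T}$.

\begin{lemma}\label{continuity}
If $Z$ has a bounded density $f$ on $\T$, then $\DD(\pi_WZ)$ is a
continuous function of $W$, bounded by $\log\|f\|_\infty$.
\end{lemma}

\begin{proof}
Pulled back to $\T$, the density of $\pi_WZ$ is
$\sum_{\gamma\in W}\wh f(\gamma)\gamma$. It depends continuously on $W$ in
$L^2$, and takes values in $[0,\|f\|_\infty]$. On that interval $x\log x$
is uniformly continuous.
\end{proof}

Finally we quote the entropic polynomial Freiman--Ruzsa theorem of Gowers,
Green, Manners and Tao \cite[Theorem 1.8]{GGMT}. For independent $Z_1,Z_2$
in $\F_2^n$ put
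$d[Z_1;Z_2]=\HH(Z_1+Z_2)-\frac12\HH(Z_1)-\frac12\HH(Z_2)$, and let $U_F$
be uniform on $F$.

\begin{theorem}\label{pfr}
For any $Z_1,Z_2$ with values in $\F_2^n$ there is a subspace $F$ with
$d[Z_1;U_F]\leq6d[Z_1;Z_2]$.
\end{theorem}

\section{Contraction of entropy in binary vector spaces}\label{binary}

The next result says that if adding $X$ removes a fixed proportion of the
deficiency of every subspace, then it does nearly as much for every random
variable.

\begin{proposition}\label{contract}
Let $V$ be a vector space over $\F_2$ of dimension $n\geq1$, and let
$\epsilon\in(0,1]$. Let $(X,Y)$ be a pair of random variables, with $X$
taking values in $V$, such that
\begin{equation}\label{spread}
\HH(X+F|Y)\geq\epsilon\log|V/F|\quad\text{for every subspace }F\leq V.
\end{equation}
Then every $V$-valued $Z$ independent of $(X,Y)$ satisfies
\[
\DD(Z+X|Y)\leq(1-1/K)\DD(Z),\qquad K:=(C\epsilon^{-1}\log2n)^C.
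\]
\end{proposition}

We use the sums, fibres and `endgame' of \cite{GGMT}. The use of these
operations to get from large doubling to small doubling goes back to Cohen
and Zakharov \cite{CZ}. Here they are applied to deficiencies, while we
keep track of the effect of adding $X$.

Fix $(X,Y)$ for the rest of the section. A \emph{state} $\cZ=(Z|R)$
consists of a $V$-valued variable $Z$ and a finitely-valued variable $R$,
jointly independent of $(X,Y)$. With $(Z_i,R_i)$ denoting independent
copies, we attach to it the numbers
\begin{gather*}
D=\DD(Z|R),\qquad S=\DD(Z_1+Z_2|R_1,R_2),\qquad\kappa=D-S,\\
\Delta=D-\DD(Z+X|R,Y)=\II(X;Z+X|R,Y).
\end{gather*}
Each of $S,\kappa,\Delta$ lies in $[0,D]$. The \emph{sum} and
\emph{fibre} of $\cZ$ are the states
\[
\cZ^+=(Z_1+Z_2|R_1,R_2),\qquad\cZ^-=(Z_1|Z_1+Z_2,R_1,R_2),
\]
and we mark their numbers with the same signs. We have
\begin{equation}\label{children}
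D^+=S,\qquad D^-=2D-S,\qquad\Delta^+\leq\Delta,\qquad\Delta^-\leq2\Delta.
\end{equation}
The second of these is \eqref{fibre}, and the third is the data processing
inequality. For the fourth, the independence of $Z_1+Z_2$ from $X$ gives
\[
\Delta^-=\II(X;Z_1+X,Z_2+X|R_1,R_2,Y).
\]
This is at most $2\Delta$, because $Z_1+X$ and $Z_2+X$ are independent
given $X,R_1,R_2,Y$.

The proposition follows from two upper bounds for $S$, whose proofs we
postpone.

\begin{lemma}\label{key}
There is an absolute $\theta>0$ such that every state has
$S\ll\epsilon^{-1}D^{1-\theta}\Delta^\theta$.
\end{lemma}

\begin{lemma}\label{small}
Every state has $S\ll nD^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{contract}]
We may assume that $\DD(Z)>0$. Let $\cZ_0$ be $Z$ with no conditioning,
let $\cZ_{t+1}=\cZ_t^-$, and put $\rho_t=S_t/D_t$. By \eqref{children},
\[
D_{t+1}=2D_t(1-\rho_t/2)\qquad\text{and}\qquad\Delta_t\leq2^t\Delta_0.
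\]
Let $\rho=1/(3\log2n)<1/2$. While $\rho_t\leq\rho$ we have
$D_{t+1}\geq\frac32D_t$. As $D_t\leq n$, there is a first time $u$ with
$\rho_u>\rho$.

The times $t<u$ with $D_t\leq1/n$ contribute $O(n\sum D_t)=O(1)$ to
$\sum_{t<u}\rho_t$, by Lemma \ref{small}. There are $O(\log2n)$ other
times $t<u$, and each contributes at most $\rho$. So
$\sum_{t<u}\rho_t=O(1)$, which gives $D_u\gg2^uD_0$ and hence
$\Delta_u/D_u\ll\Delta_0/D_0$. Lemma \ref{key} now yields
\[
\rho<\rho_u\ll\epsilon^{-1}(\Delta_0/D_0)^\theta.
\]
This is the required lower bound on $\Delta_0/D_0$.
\end{proof}

The hypothesis \eqref{spread} enters only through the following
consequence of Theorem \ref{pfr}.

\begin{lemma}\label{usepfr}
Every state has $D\leq24\epsilon^{-1}(\kappa+\Delta)$.
\end{lemma}

\begin{proof}
Let $Z_r$ have the law of $Z$ given $R=r$, let $\Delta_r$ be its value of
$\Delta$, and put $\delta=d[Z_r;Z_{r'}]$. Take $F$ with
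$d[Z_r;U_F]\leq6\delta$. The quantities $\HH(Z_r+U_F)-\HH(U_F)$ and
$\HH(Z_r+U_F)-\HH(Z_r)$ are non-negative, and their sum is at most
$12\delta$. In particular $\DD(Z_r)\leq\log|V/F|+12\delta$. Moreover
\begin{align*}
\epsilon\log|V/F|&\leq\HH(X+U_F|Y)-\HH(U_F)\\
&\leq\HH(X+Z_r+U_F|Y)-\HH(Z_r+U_F)+12\delta\leq\Delta_r+12\delta,
\end{align*}
by data processing in the last step. Thus
$\DD(Z_r)\leq\epsilon^{-1}(\Delta_r+24\delta)$. Now average over
independent values $r,r'$ of $R$; the average of $\delta$ is $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\theta\leq1/10$ be a small constant, to be chosen at the end; the
$O$-constants below do not depend on it. Fix $\eta>0$ and put
\[
\Gamma=\Delta+\eta D,\qquad P=\kappa+\Gamma.
\]
By \eqref{children} we have $\Gamma^+\leq\Gamma$ and
$\Gamma^-\leq2\Gamma$. Let $M$ be least such that
\begin{equation}\label{best}
S\leq MP^{1-\theta}\Gamma^\theta
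\end{equation}
for all states; clearly $0<M\leq1/\eta$. It suffices to prove that
$M\ll\epsilon^{-1}$, since we can then let $\eta\to0$ and use
$\kappa+\Delta\leq2D$. Choose a state with $S>0$ and
\begin{equation}\label{extremal}
S\geq(1-\theta)MP^{1-\theta}\Gamma^\theta.
\end{equation}
Lemma \ref{usepfr} gives $S\leq24\epsilon^{-1}P$, so we are done if
$\Gamma\geq\theta P$. We assume that $\Gamma<\theta P$ and seek a
contradiction.

Take four independent copies $(Z_i,R_i)$, and set
\[
U=Z_1+Z_2,\quad U'=Z_1+Z_3,\quad U''=Z_2+Z_3,\quad
\Sigma=Z_1+Z_2+Z_3+Z_4.
\]
Write $\bar R=(R_1,\dots,R_4)$ and $I=\II(U;U'|\Sigma,\bar R)$. Then
$S^+=\DD(\Sigma|\bar R)$ and
\[
S^-=\DD(U'|U,\Sigma,\bar R)=\DD(U'|\Sigma,\bar R)+I.
\]
Since $\DD(U',\Sigma|\bar R)=\DD(Z_1+Z_3,Z_2+Z_4|\bar R)=2S$, we obtain
\begin{equation}\label{fibring}
S^++S^-=2S+I,\qquad\kappa^++\kappa^-=2\kappa-I.
\end{equation}
In particular $P^++P^-\leq(2+\theta)P-I$. Apply \eqref{best} to $\cZ^+$
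and $\cZ^-$, add, and use H\"older's inequality. This gives
\[
2S+I\leq M\bigl((2+\theta)P-I\bigr)^{1-\theta}(3\Gamma)^\theta.
\]
Dividing by twice \eqref{extremal},
\[
1+\frac I{2S}\leq\frac{(3/2)^\theta}{1-\theta}
\left(1+\frac\theta2-\frac I{2P}\right)^{1-\theta}.
\]
It follows that
\begin{equation}\label{Ismall}
I=O(\theta\min\{S,P\}).
\end{equation}

For each value $t$ of $(U,\Sigma,\bar R)$ let $\mathcal Q_t$ be the state,
with no conditioning, whose law is that of $U'$ given $t$. We claim that
\begin{equation}\label{endgame}
\E_tD(\mathcal Q_t)\geq S,\qquad\E_t\Gamma(\mathcal Q_t)\leq2\Gamma,
\qquad\E_t\kappa(\mathcal Q_t)\leq3I.
\end{equation}
The first average is $S^-$, and $S^-\geq S$ by \eqref{fibring} and the
inequality $S^+\leq D^+=S$. The second is the value of $\Gamma$ for the
state $(U'|U,\Sigma,\bar R)$, which is $(\cZ^-)^+$.

The third is an instance of Tao's entropic Balog--Szemer\'edi--Gowers
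argument \cite{Tao}, which we include. Condition every entropy on
$(\Sigma,\bar R)$. By symmetry $U,U',U''$ have the same entropy $h$. As
they sum to zero, any two of them have joint entropy $2h-I$. Let
$(U_1',U_1'')$ and $(U_2',U_2'')$ be copies of $(U',U'')$ which are
conditionally independent given $(U,\Sigma,\bar R)$. These four variables
have joint entropy $3h-2I$. The variable $U_1'+U_2''=U_2'+U_1''$ is a
function of $(U_1',U_2'')$ and also of $(U_2',U_1'')$, so submodularity
gives
\[
\HH(U_1'+U_2'')\leq4h-(3h-2I)=h+2I.
\]
Therefore
\[
\E_t\kappa(\mathcal Q_t)=\HH(U_1'+U_2''|U)-\HH(U'|U)
\leq(h+2I)-(h-I)=3I,
\]
and \eqref{endgame} is proved.

Finally apply \eqref{best} to each $\mathcal Q_t$ and average, using
H\"older's inequality again. We get
\[
S-3I\leq\E_tS(\mathcal Q_t)\leq M(3I+2\Gamma)^{1-\theta}(2\Gamma)^\theta.
\]
By \eqref{extremal} and \eqref{Ismall} the left side is at least
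$(1-O(\theta))MP^{1-\theta}\Gamma^\theta$. By \eqref{Ismall} and
$\Gamma<\theta P$ the right side is
$O(\theta^{1-\theta})MP^{1-\theta}\Gamma^\theta$. This is impossible if
$\theta$ is a small enough absolute constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
By averaging over $R_1$ and $R_2$, it is enough to show that
$\DD(Z_1+Z_2)\ll n\DD(Z_1)\DD(Z_2)$ for independent variables with
arbitrary densities $f_1,f_2$. Put $\psi(x)=\min\{|x|,x^2\}$. For
$0\leq x\leq2^n$ we have
\[
\psi(x-1)\ll x\log x-x+1\ll n\psi(x-1).
\]
Write $f_i-1=a_i+b_i$, where $a_i$ is supported on $\{f_i\leq2\}$ and
$b_i$ on $\{f_i>2\}$. Then $\|a_i\|_2^2+\|b_i\|_1\ll\DD(Z_i)$ and
$\|b_i\|_1\leq1$, all norms being taken with respect to $\mu$. Now
\[
f_1*f_2-1=g+b_1*b_2,\qquad g:=a_1*a_2+a_1*b_2+b_1*a_2.
\]
Young's inequality gives
$\|g\|_2^2+\|b_1*b_2\|_1\ll\DD(Z_1)\DD(Z_2)$. The result follows because
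$\psi(x+y)\leq4(x^2+|y|)$.
\end{proof}

\section{Contraction of entropy on tori}\label{lift}

The points of order dividing $2$ in a torus form a binary vector space,
and the quotient by any subspace of them is again a torus. We may
therefore apply Proposition \ref{contract} to one such subspace after
another. This is dual to the reduction modulo $2$ by which Green, Manners
and Tao \cite{GMT} pass from $\F_2^n$ to $\Z^n$. For us the point is that
the resulting inequalities add up, so nothing is lost however many steps
are taken.

\begin{proposition}\label{toruscontract}
Let $\T$ be a torus of dimension at most $n$, let $\epsilon\in(0,1]$, and
let $K$ be as in Proposition \ref{contract}. Let $(T,Y)$ be a pair of
random variables, with $T$ taking values in $\T$, such that
\begin{equation}\label{toplayer}
\HH(\pi_WT|2\pi_WT,Y)\geq\epsilon\rk W\log2
\quad\text{for every subgroup }W\leq\wh\T.
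\end{equation}
If $Z$ has a bounded density on $\T$ and is independent of $(T,Y)$, then
\[
\DD(Z+T|Y)\leq(1-1/K)\DD(Z).
\]
\end{proposition}

\begin{proof}
Put
\[
\Phi(W)=(1-1/K)\DD(\pi_WZ)-\DD(\pi_W(Z+T)|Y).
\]
We have $\Phi(\{0\})=0$, and we want $\Phi(\wh\T)\geq0$. Every conditional
density of $Z+T$ obeys the same bound as the density of $Z$. So $\Phi$ is
continuous, by Lemma \ref{continuity} and dominated convergence. Fix
summable weights $c_\gamma>0$. Among the subgroups minimizing $\Phi$,
choose $W$ to minimize $\sum_{\gamma\in W}c_\gamma$. It suffices to show
that $W=\{0\}$. If not, we shall find a proper subgroup $W'<W$ with
$\Phi(W')\leq\Phi(W)$, which is a contradiction.

Work in $\T_W$, and write $Z,T$ for $\pi_WZ,\pi_WT$. For a subgroup $F$ of
$E:=\{x\in\T_W:2x=0\}$ put
\[
h(F)=\HH(T|T+F,Y).
\]
Hypothesis \eqref{toplayer} says that $h(E)\geq\epsilon\log|E|$. Let $F$
be minimal among the non-zero subgroups of $E$ with
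$h(F)\geq\epsilon\log|F|$, and let $X$ be the $F$-part of $T$. Every
proper subgroup $F'$ of $F$ has $h(F')\leq\epsilon\log|F'|$, so
\[
\HH(X+F'|T+F,Y)=h(F)-h(F')\geq\epsilon\log|F/F'|.
\]
Thus \eqref{spread} holds on the vector space $F$, with $(T+F,Y)$ in the
role of $Y$.

Let $Z'$ be the $F$-part of $Z$. Apply Proposition \ref{contract} to $Z'$,
conditioned on each value of $Z+F$, and average. By \eqref{chain} the
result is
\[
\DD(Z'+X|Z+F,T+F,Y)\leq(1-1/K)\bigl(\DD(Z)-\DD(Z+F)\bigr).
\]
The $F$-part of $Z+T$ differs from $Z'+X$ by a function of $(Z+F,T+F)$.
Since conditioning increases deficiency, \eqref{chain} shows that the left
side is at least
\[
\DD(Z+T|Y)-\DD(Z+T+F|Y).
\]
This is precisely $\Phi(W')\leq\Phi(W)$, where $W'$ consists of the
characters in $W$ that vanish on $F$. As $F$ is non-zero, $W'$ is a proper
subgroup of $W$.
\end{proof}

\begin{corollary}\label{mix}
Assume \eqref{toplayer}. Assume also that $\DD(T|Y)\leq L$, and that $T$
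has a bounded density given almost every value of $Y$. Let
$k=1+\lceil K\log(10L+10)\rceil$, and let $(T_i,Y_i)$, $1\leq i\leq k$, be
independent copies of $(T,Y)$. Then, with probability greater than $5/6$
over $(Y_1,\dots,Y_k)$, every Borel set carrying the conditional law of
$T_1+\dots+T_k$ has measure greater than $1/2$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{toruscontract} $k-1$ times, each time conditionally
on the earlier $Y_i$. We get
\[
\DD(T_1+\dots+T_k|Y_1,\dots,Y_k)\leq e^{-(k-1)/K}L\leq1/10.
\]
By Markov's inequality the conditional deficiency is less than $\log2$
with probability greater than $5/6$.
\end{proof}

\section{Proof of Theorem \ref{torus1}}

Here is the plan. We first pass to a subtorus on which no $w$-dimensional
quotient sees deficiency greater than $\lambda w$; this costs codimension
$L/\lambda$. In such a quotient, each doubling of a random point of $A$
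removes some deficiency, and at most $\lambda w$ can be removed
altogether. So one of the first $J$ doublings, chosen at random, removes
at most $\lambda w/J$ on average. By \eqref{layer} this gives
\eqref{toplayer} as soon as $\lambda<J\log2$, while the dilates concerned
use fewer than $2^J$ summands. This balance is the source of the sharp
constant.

The first step is stated so as to serve for both theorems.

\begin{lemma}\label{split}
Let $A_1,\dots,A_m$ be compact subsets of a torus $\T$ whose measures have
geometric mean at least $e^{-L}$, and let $\lambda>0$. Let $\iota$ be
uniform on $\{1,\dots,m\}$ and let $X$ be uniform on $A_\iota$. Then there
is a splitting $\T=H\times H'$ into subtori, with $\dim H'\leq L/\lambda$,
such that, writing $X=(X',X'')$, we have $\DD(X'|X'',\iota)\leq L$ and
\[
\DD(\pi_WX'|X'',\iota)\leq\lambda\rk W\quad\text{for every }W\leq\wh H.
\]
\end{lemma}

\begin{proof}
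We have $\DD(X|\iota)\leq L$. For each $r$ the subgroups of $\wh\T$ of
rank at most $r$ form a closed set. So, by Lemma \ref{continuity}, some
$W_0$ maximizes $\DD(\pi_{W_0}X|\iota)-\lambda\rk W_0$. Comparison with
$\{0\}$ gives $\rk W_0\leq L/\lambda$. Enlarging $W_0$ without changing
its rank cannot decrease the deficiency, so we may assume that
$\wh\T/W_0$ is torsion-free.

Then $H:=W_0^\perp$ is a subtorus, and it has a complement $H'$ whose dual
is $W_0$. For $W\leq\wh H$, the chain rule and the maximality of $W_0$
give
\[
\DD(\pi_WX'|X'',\iota)
=\DD(\pi_{W\oplus W_0}X|\iota)-\DD(\pi_{W_0}X|\iota)\leq\lambda\rk W.
\]
Taking $W=\wh H$ in the equality also gives $\DD(X'|X'',\iota)\leq L$.
\end{proof}

Given $(X'',\iota)=(y,i)$, the variable $X'$ is uniform on the slice
\[
A_i(y):=\{x\in H:(x,y)\in A_i\}.
\]
This slice is compact and almost surely has positive measure in $H$, so
the conditional density of $X'$ is bounded. If $H$ is trivial then both
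torus theorems only ask for a single point, so we assume that it is not.

\begin{proof}[Proof of Theorem \ref{torus1}]
Apply Lemma \ref{split} to the single set $A$, with $\lambda=(J-1)\log2$.
Let $j$ be uniform on $\{0,\dots,J-1\}$ and independent of $X$, and put
\[
T=2^jX',\qquad Y=(j,X'').
\]
Then $T$ has bounded conditional densities on $H$, and $\DD(T|Y)\leq L$.
If $W\leq\wh H$ has rank $w$, then \eqref{layer} gives
\begin{align*}
\HH(\pi_WT|2\pi_WT,Y)
&=w\log2-\frac1J\sum_{i=0}^{J-1}
\bigl(\DD(2^i\pi_WX'|X'')-\DD(2^{i+1}\pi_WX'|X'')\bigr)\\
&\geq w\log2-\frac{\lambda w}J=\frac{w\log2}J.
\end{align*}
So \eqref{toplayer} holds with $\epsilon=1/J$.

Corollary \ref{mix} supplies $k\leq(CJ\log2n)^C\log(L+2)$ and values
$(j_1,y_1),\dots,(j_k,y_k)$ for which the compact sumset
\[
B:=2^{j_1}A(y_1)+\dots+2^{j_k}A(y_k)
\]
has measure greater than $1/2$ in $H$. For every $x\in H$ the sets $B$ and
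$x-B$ must then meet, so $B+B=H$. Hence $m_0A$ contains a coset of $H$,
where $m_0=2\sum_i2^{j_i}\leq k2^J\leq m$. Adding $m-m_0$ fixed elements
of $A$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{torus2}}

When the sets are different we cannot use the same point twice, so dilates
are no longer available. We replace them by independent sums, which by the
following lemma are worse by at most a factor of three.

\begin{lemma}\label{three}
Let $(T_i,Y_i)$ be independent copies of $(T,Y)$, where $T$ takes values
in a torus and $\DD(T|Y)$ is finite. Then
\[
\DD(T|Y)-\DD(2T|Y)\leq3\bigl(\DD(T|Y)-\DD(T_1+T_2|Y_1,Y_2)\bigr).
\]
\end{lemma}

\begin{proof}
Condition everything on $Y_1,Y_2,Y_3$, and write $D=\DD(T_1)$ and
$S=\DD(T_1+T_2)$. Put $U=T_1+T_2$ and $U'=T_1+T_3$. Then
\[
2S\leq\DD(U,U')=\DD(U+U')+\DD(U|U+U').
\]
The first term is at most $\DD(2T_1)$. The second is at most
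\[
\DD(U|U+U',T_1)=\DD(T_2|T_2+T_3)=2D-S,
\]
by \eqref{fibre}. Thus $\DD(2T_1)\geq3S-2D$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus2}]
Apply Lemma \ref{split} with $\lambda=J(\log2)/6$, so that $H$ has
codimension at most $9L/J$. Let $\Sigma_i$ be the sum of $2^i$ independent
copies of $X'$, and let $\Xi_i$ list the corresponding copies of
$(X'',\iota)$. Let $j$ be an independent uniform element of
$\{0,\dots,J-1\}$, and put
\[
T=\Sigma_j,\qquad Y=(j,\Xi_j).
\]
Again $T$ has bounded conditional densities and $\DD(T|Y)\leq L$.

Let $W\leq\wh H$ have rank $w$, and put $D_i=\DD(\pi_W\Sigma_i|\Xi_i)$, so
that $D_0\leq\lambda w$. By \eqref{layer} and Lemma \ref{three},
\[
\HH(\pi_WT|2\pi_WT,Y)\geq w\log2-\frac3J\sum_{i=0}^{J-1}(D_i-D_{i+1})
\geq\tfrac12w\log2.
\]
So Corollary \ref{mix} applies with $\epsilon=1/2$ and
$k\leq(C\log2n)^C\log(L+2)$.

Take two independent batches of $k$ copies of $(T,Y)$. Between them they
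draw at most $m_0:=k2^J$ independent uniform indices from $\{1,\dots,m\}$.
Our hypothesis ensures that $m\geq m_0^2$, so these indices are distinct
with probability at least $1/2$. With probability greater than $2/3$, both
batches satisfy the conclusion of Corollary \ref{mix}. Fix an outcome for
which both events occur.

Each batch now gives a sum of slices $A_i(y)$ having measure greater than
$1/2$ in $H$, so these two sums add up to $H$. No index $i$ has been used
twice. Adding a fixed element from each unused set, we conclude that
$A_1+\dots+A_m$ contains a coset of $H$.
\end{proof}

\end{document}
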